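\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title{\bf Sharp blow-up threshold and uniqueness for the ground states of an almost critical quasilinear elliptic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $L^2$-constrained minimizers associated with $-\Delta u-\Delta(u^2)u+Vu=\mu u+a|u|^qu$ in $\R^N$, where $V$ is a trapping potential and $q$ is close to $q^*=2+\frac4N$. Zeng and Zhang proved that, as $q\nearrow q^*$, the minimizers are compact for fixed $a<a_*$ and blow up for fixed $a>a_*$. We treat all $a>0$ at once. The minimizers pass from one regime to the other by a jump, across a single curve $a=a_c(q)>a_*$ on which both kinds coexist. We compute this curve up to $o(q^*-q)$ and find the blow-up rate on and above it. In this whole region, and with no further assumption on $V$, we prove that a concentrating minimizer is determined by its barycentre. This gives uniqueness for radially increasing traps and for the problem without potential. For multi-well traps we also locate the minimizers and bound their number.
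\end{abstract}

\section{Introduction}
Let $N\ge1$, $a\geq0$ and $0<q\le q^*=2+\frac4N$. Our subject is the constrained problem
\begin{equation}\label{P}
d_a(q)=\inf_{u\in M}E_q^a(u),\qquad M=\Big\{u\in X:\int_{\R^N}u^2dx=1\Big\},
\end{equation}
for the energy
$$E_q^a(u)=\frac12\int_{\R^N}\big(|\nabla u|^2+Vu^2\big)dx+\frac14\int_{\R^N}|\nabla u^2|^2dx-\frac a{q+2}\int_{\R^N}|u|^{q+2}dx.$$
Here $H=\{u\in H^1(\R^N):\int Vu^2<\infty\}$, $X=\{u\in H:\nabla u^2\in L^2\}$, and
\begin{equation}\label{V}
V\in L^\infty_{\rm loc}(\R^N),\qquad \operatorname*{ess\,inf}V=0,\qquad \lim_{|x|\to\infty}V(x)=\infty.
\end{equation}
Convergence in $X$ means convergence of $u$ in $H$ and of $\nabla u^2$ in $L^2$. By a minimizer we always mean a nonnegative one. Minimizers exist whenever $q<q^*$, and they satisfy
\begin{equation}\label{EL}
-\Delta u-\Delta(u^2)u+Vu=\mu u+au^{q+1}\quad\text{in }\R^N
\end{equation}
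with a Lagrange multiplier $\mu$. They describe standing waves of a quasilinear Schr\"odinger equation from plasma physics; see \cite{cjs}.

Without the term $\Delta(u^2)u$ the problem is well understood. In dimension two, Guo and Seiringer \cite{gs} described the blow-up of minimizers as the coupling tends to its critical value. Guo, Zeng and Zhou \cite{gzz} did the same as the exponent tends to the critical one. In both cases the mass concentrates at a flattest minimum of $V$. Guo, Lin and Wei \cite{glw} proved uniqueness near the critical coupling by means of local Pohozaev identities.

For the quasilinear problem with $V\equiv0$, the existence of minimizers was studied in \cite{cjs,jl}. Normalized solutions with $q\ge q^*$, and their limit profiles, were obtained in \cite{lz,jzz}. Genoud and Rota Nodari \cite{gr} proved uniqueness of the positive solution for a given multiplier. They point out that this does not give uniqueness of minimizers, because two minimizers may have different multipliers. For the trapped problem with $q=2$, see \cite{bcr}.

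The work closest to ours is that of Zeng and Zhang \cite{zz}. Under (\ref{V}) they found $a_*>0$ such that $d_a(q^*)$ is attained if and only if $a\le a_*$. They also showed that, as $q\nearrow q^*$, the minimizers are compact in $X$ if $a<a_*$ is fixed, and blow up at a minimum of $V$ if $a>a_*$ is fixed. This leaves several questions, which to our knowledge have remained open. What happens for $a=a_*$, or when $a$ varies with $q$? Which minimum of $V$ is selected? Is the minimizer unique?

To state our answers we recall the sharp Gagliardo--Nirenberg inequality. Put $\mathcal D^{2,1}=\{\sigma\in L^1:\nabla\sigma\in L^2\}$ and
$$\mathcal S=\Big\{0\le\sigma\in\mathcal D^{2,1}:\int\sigma=\int|\nabla\sigma|^2=1\Big\},\qquad C_q=\sup_{\sigma\in\mathcal S}\int\sigma^{\frac{q+2}2}.$$
Then $C_*:=C_{q^*}=\frac{N+1}{Na_*}$, and
\begin{equation}\label{GN}
\int|\sigma|^{2+\frac2N}\le C_*\int|\nabla\sigma|^2\,\Big(\int|\sigma|\Big)^{\frac2N},\qquad\sigma\in\mathcal D^{2,1}.
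\end{equation}
Up to translations, (\ref{GN}) has exactly one optimizer $Q$ in $\mathcal S$. It is radial, its support is a ball $\overline{B_R}$, $Q'<0$ on $(0,R)$, and
\begin{equation}\label{Q}
-\Delta Q+\tfrac1N=a_*Q^{1+\frac2N}\ \text{ in }B_R,\qquad Q=|\nabla Q|=0\ \text{ on }\partial B_R.
\end{equation}
For these facts see \cite{ag,st}, \cite[Lemma 2.4]{zz} and, for uniqueness when $N\le2$, \cite[Section 3.3]{jzz}. In particular $Q\in C^{1,1}(\R^N)$ and $Q''(R^-)=\frac1N$, so the constants
$$K=\int|\nabla\sqrt Q|^2,\qquad S=\frac1{C_*}\int Q^{2+\frac2N}\ln Q,\qquad\Lambda_c=4Ke^{\frac2{N+2}}$$
are finite. They depend only on $N$. For $q<q^*$, $a>0$ and $u\in M$ we write
$$\delta=q^*-q,\qquad\eps=\Big(\frac{4aqC_q}{q^*(q+2)}\Big)^{-\frac2{N\delta}},\qquad\Lambda(a,q)=\delta\eps^{-N},\qquad\tau(u)=\Big(\int|\nabla u^2|^2\Big)^{\frac1{N+2}}.$$
The number $\eps$ is the blow-up scale of \cite{zz}. We call a minimizer $u$ \emph{concentrated} if $\delta\tau(u)^N\ge K$, and \emph{diffuse} otherwise.

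\begin{theorem}\label{t1}
Assume (\ref{V}). There exist $q_0<q^*$, $T_0>0$ and a function $a_c:(q_0,q^*)\to(a_*,\infty)$ with the following properties.
\begin{itemize}
\item[\rm(i)] For $q_0<q<q^*$ and $a>0$, every diffuse minimizer satisfies $\tau(u)\le T_0$.
\item[\rm(ii)] All minimizers are diffuse if $a<a_c(q)$, and all are concentrated if $a>a_c(q)$. For $a=a_c(q)$ there are minimizers of both kinds.
\item[\rm(iii)] As $q\nearrow q^*$ we have $\Lambda(a_c(q),q)\to\Lambda_c$, that is,
\begin{equation}\label{ac}
\frac{a_c(q)}{a_*}=1+\frac\delta2\Big(\ln\frac{4K}\delta+\frac{N+2}{2N+2}+S\Big)+o(\delta).
\end{equation}
\item[\rm(iv)] Let $u_n$ be diffuse minimizers of $d_{a_n}(q_n)$ with $q_n\nearrow q^*$. Along a subsequence, $a_n\to a_0\in[0,a_*]$ and $u_n$ converges in $X$ to a minimizer of $d_{a_0}(q^*)$.
\end{itemize}
\end{theorem}

Thus the compactness theorem of \cite{zz} holds for $a=a_*$, and even slightly beyond. At $a=a_c(q)$ the width $1/\tau(u)$ of the minimizers jumps from order $1$ to order $\delta^{1/N}$.

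We turn to the concentrated minimizers. To locate them we shall sometimes assume that
\begin{equation}\label{V2}
V\in C(\R^N),\quad V^{-1}(0)=\{x_1,\dots,x_k\},\quad V(x_i+x)=h_i(x)+o(|x|^{\ell_i})\ \text{ as }x\to0,
\end{equation}
where $h_i$ is continuous, positive away from $0$, and homogeneous of degree $\ell_i>0$. In that case put $\ell=\max\ell_i$ and $U_i(y)=\int h_i(x+y)Q(x)dx$. Let $U_{\min}$ be the least value of $U_i(y)$ among the pairs $(i,y)$ with $\ell_i=\ell$, and let $\mathcal Z$ be the set of such pairs at which it is attained.

\begin{theorem}\label{t2}
Assume (\ref{V}). Let $u_n$ be concentrated minimizers of $d_{a_n}(q_n)$, with $q_n\nearrow q^*$ and $\Lambda(a_n,q_n)\to\Lambda\in[\Lambda_c,\infty]$. Put $\tau_n=\tau(u_n)$.
\begin{itemize}
\item[\rm(i)] $\eps_n\tau_n\to s_\Lambda$, where $s_\Lambda$ is the largest root of $s^N\ln s=-\frac{8K}{N(N+2)\Lambda}$.
\item[\rm(ii)] The barycentre $y_n=\int xu_n^2dx$ exists for large $n$, and $\int Vu_n^2\to0$. The functions $w_n=\tau_n^{-N/2}u_n(y_n+\cdot/\tau_n)$ satisfy
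$$w_n\to\sqrt Q\ \text{ in }H^1(\R^N)\cap L^\infty(\R^N),\qquad w_n^2\to Q\ \text{ in }\mathcal D^{2,1}.$$
\item[\rm(iii)] If (\ref{V2}) holds, then $\tau_n^\ell\int Vu_n^2\to U_{\min}$. Along a subsequence, $\tau_n(y_n-x_i)\to y$ for some $(i,y)\in\mathcal Z$.
\end{itemize}
\end{theorem}

The case of a fixed $a>a_*$, treated in \cite{zz}, corresponds to $\Lambda=\infty$ and $s_\Lambda=1$. Our principal result is the following uniqueness theorem, which holds all the way down to the transition curve.

\begin{theorem}\label{t3}
Assume (\ref{V}). If $q_0$ is close enough to $q^*$, the following holds for all $q\in(q_0,q^*)$.
\begin{itemize}
\item[\rm(i)] For every $a\ge a_c(q)$, two concentrated minimizers with the same barycentre coincide. In particular, if $V$ is radial and strictly increasing, then (\ref{P}) has exactly one minimizer for every $a>a_c(q)$.
\item[\rm(ii)] Suppose that (\ref{V2}) holds and that $D^2U_i(y)$ is invertible for each $(i,y)\in\mathcal Z$. Then for every $a\ge a_c(q)$ there are at most $\#\mathcal Z$ concentrated minimizers.
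\item[\rm(iii)] If $V$ is replaced by $0$, then for every $a>0$ problem (\ref{P}) has at most one minimizer up to translations.
\end{itemize}
\end{theorem}

No derivative of $V$ and no bound on its growth is required. If $h_i$ is a multiple of $|x|^\ell$, then $0$ is the only minimum point of $U_i$, and it is nondegenerate because $\Delta U_i(0)=-\int\nabla h_i\cdot\nabla Q>0$. For example, the double well $V=|x-x_1|^2|x+x_1|^2$, $x_1\ne0$, has exactly two minimizers for each $a>a_c(q)$. Part (iii) answers the uniqueness question discussed in \cite{gr} for all masses, when $q$ is close to $q^*$.

Uniqueness for radial traps fails at $a=a_c(q)$, by Theorem \ref{t1}. It can also fail below the curve.

\begin{proposition}\label{p1}
Let $N\ge3$. There is a continuous, radial, strictly increasing $V$ satisfying (\ref{V}) such that, for $q=q^*$ and for every $q<q^*$ close to $q^*$, problem (\ref{P}) has at least two minimizers for some $a\in(0,a_*)$.
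\end{proposition}

We do not decide whether diffuse minimizers are unique for particular traps such as $|x|^2$.

The proof of Theorem \ref{t3} follows the plan of \cite{glw}: we normalize the difference of two minimizers and examine its limit with Pohozaev identities. We also use the change of unknown of \cite{cj,lww}, which was applied to a free boundary limit in \cite{jzz}. The new difficulty is that the dilation of $Q$ is fixed only by terms of size $\delta$. One of them comes from $\int|\nabla\sqrt\sigma|^2$, which is singular at the boundary of the support of $Q$. We control it by comparing one minimizer with a dilated and translated copy of the other (Lemma \ref{mod}).

Integrals without a domain are over $\R^N$, and $C$ denotes constants independent of $n$. The index $n$ is often omitted. We write
$$p=\tfrac q2,\qquad m=p+1,\qquad\gamma=\tfrac{N\delta}2=N+2-Np,$$
and $p^*,m^*$ for the values at $q=q^*$. We always take $\delta$ so small that $p>\max\{1,\frac2N\}$.

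Sections \ref{s2}, \ref{s3} and \ref{s4} contain the proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}, in this order. Proposition \ref{p1} is proved in Section \ref{s5}.

\section{The transition curve: Proof of Theorem \ref{t1}.}\label{s2}
In this section we reduce the energy to a function of the scale alone. For $\sigma\in\mathcal S$ put
$$I(\sigma)=\int|\nabla\sqrt\sigma|^2,\qquad J_q(\sigma)=C_q^{-1}\int\sigma^m\le1.$$
If $u\in M$ and $\tau=\tau(u)$, then $\sigma=\tau^{-N}u^2(\cdot/\tau)$ belongs to $\mathcal S$. With $I=I(\sigma)$ and $J=J_q(\sigma)$,
\begin{equation}\label{E}
4E_q^a(u)=\tau^{N+2}\big(1-b\tau^{-\gamma}J\big)+2\tau^2I+2\int Vu^2,\qquad b=\frac{4aC_q}{q+2}.
\end{equation}
We have $b=a/a_*$ if $q=q^*$, and $b=\frac{q^*}q\eps^{-\gamma}=\frac{q^*}q(\Lambda(a,q)/\delta)^{\delta/2}$ if $q<q^*$. A fixed test function shows that
\begin{equation}\label{up}
d_a(q)\le C\quad\text{for all }a\ge0\text{ and all }q.
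\end{equation}

\begin{lemma}\label{opt}
Let $q_n\to q^*$ and $\sigma_n\in\mathcal S$ with $J_{q_n}(\sigma_n)\to1$. After translations, $\sigma_n\to Q$ in $\mathcal D^{2,1}$, and $\liminf I(\sigma_n)\ge K$. Moreover, as $q\nearrow q^*$,
\begin{equation}\label{Cq}
C_q=C_*\big(1-\tfrac\delta2S\big)+o(\delta),\qquad J_q(Q)=1-o(\delta).
\end{equation}
\end{lemma}
\begin{proof}
The set $\mathcal S$ is bounded in $H^1\cap L^1$, hence in $L^{r_0}$ for some $r_0>m^*$. Therefore, uniformly on $\mathcal S$,
\begin{equation}\label{tay}
\int\sigma^m=\int\sigma^{m^*}-\frac\delta2\int\sigma^{m^*}\ln\sigma+O(\delta^2).
\end{equation}
Thus $C_q\to C_*$ and $\int\sigma_n^{m^*}\to C_*$. By Lions' lemma \cite[Lemma I.1]{li}, a translated subsequence converges weakly in $H^1$ and a.e.\ to some $\sigma\neq0$. Let $\nu=\int\sigma$ and $T=\int|\nabla\sigma|^2$; both lie in $(0,1]$. The Brezis--Lieb lemma and (\ref{GN}) give
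$$1\le T\nu^{2/N}+(1-T)(1-\nu)^{2/N}.$$
Hence $\nu=T=1$, the convergence is strong, and $\sigma$ is a translate of $Q$. The bound on $I$ follows by lower semicontinuity.

Finally, apply (\ref{tay}) to $Q$, and to functions with $J_q\ge1-\delta^2$. The latter converge to $Q$ in $L^1\cap L^{r_0}$ after translations. This gives matching lower and upper bounds for $C_q$, and (\ref{Cq}) follows.
\end{proof}

\begin{lemma}\label{cpt}
Let $(a_n,q_n)\to(a,q)\in[0,\infty)\times(0,q^*]$, and let $u_n$ be minimizers of $d_{a_n}(q_n)$ with $\tau(u_n)$ bounded. Then a subsequence converges in $X$ to a minimizer of $d_a(q)$.
\end{lemma}
\begin{proof}
By (\ref{E}) and (\ref{up}), $u_n$ is bounded in $H$, which embeds compactly in $L^2$. Also $u_n^2$ is bounded in $H^1\cap L^{r_0}$. So a subsequence has a weak limit $u\in M$, and $\int u_n^{q_n+2}\to\int u^{q+2}$. For every $v\in M$,
$$E_q^a(u)\le\liminf E_{q_n}^{a_n}(u_n)\le\limsup E_{q_n}^{a_n}(u_n)\le E_q^a(v).$$
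Thus $u$ is a minimizer. The choice $v=u$ gives convergence of the norms.
\end{proof}

For $q<q^*$ and $s=\eps\tau$, identity (\ref{E}) reads
\begin{equation}\label{G}
\mathcal G(u):=\frac{4\eps^{N+2}}\gamma E_q^a(u)=G_\gamma(s)+\frac{q^*}qs^{N+2-\gamma}\,\frac{1-J}\gamma+\frac4{N\Lambda(a,q)}\Big(s^2I+\eps^2\int Vu^2\Big),
\end{equation}
where $G_\gamma(s)=\gamma^{-1}s^{N+2}(1-\frac{q^*}qs^{-\gamma})$. Note that $\frac{q^*}q=\frac{N+2}{N+2-\gamma}$. Hence $G_\gamma>0$ on $[2,\infty)$ for small $\gamma$, and $s^{-2}G_\gamma(s)\to s^N(\ln s-\frac1{N+2})$ uniformly on $(0,2]$. For $0<\Lambda\le\infty$ put
$$\Phi_\Lambda(s)=s^{N+2}\Big(\ln s-\frac1{N+2}\Big)+\frac{4K}{N\Lambda}s^2,\qquad s>0.$$
We compute
$$\min_{s>0}s^{-2}\Phi_\Lambda(s)=\frac{4K}N\Big(\frac1\Lambda-\frac1{\Lambda_c}\Big),\qquad\Phi_\Lambda'(s)=s\Big((N+2)s^N\ln s+\frac{8K}{N\Lambda}\Big).$$
So $\Phi_\Lambda>0$ if $\Lambda<\Lambda_c$, and $\inf\Phi_\Lambda<0$ if $\Lambda>\Lambda_c$. For $\Lambda\ge\Lambda_c$ the infimum over $(0,\infty)$ is attained exactly at $s_\Lambda$. This number increases with $\Lambda$, and $s_{\Lambda_c}^N=e^{-2/(N+2)}$. Consequently
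\begin{equation}\label{4K}
\Lambda s_\Lambda^N\ge4K\quad\text{for }\Lambda\ge\Lambda_c.
\end{equation}

\begin{lemma}\label{rate}
Let $V$ satisfy (\ref{V}), or let $V\equiv0$. Let $u_n$ be minimizers of $d_{a_n}(q_n)$, with $q_n\nearrow q^*$ and $\Lambda_n=\Lambda(a_n,q_n)\to\Lambda\in[0,\infty]$.
\begin{itemize}
\item[\rm(i)] If $\tau_n$ is bounded, then $\Lambda\le\Lambda_c$, $\limsup b_n\le1$ and $\limsup a_n\le a_*$.
\item[\rm(ii)] If $\tau_n\to\infty$, then $\Lambda\ge\Lambda_c$, $\eps_n\tau_n\to s_\Lambda$, $J_n\to1$, and
\begin{equation}\label{small}
\liminf\delta_n\tau_n^N\ge4K,\qquad a_n\tau_n^{-\gamma_n}\to a_*,\qquad\tau_n^{-N}I_n+\tau_n^{-N-2}\int Vu_n^2\to0.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
If $\Lambda>0$, then $\eps\to0$. Taking $\sigma=Q$ and any fixed $s$ in (\ref{G}), and using (\ref{Cq}), we get
\begin{equation}\label{Gup}
\limsup\mathcal G(u_n)\le\inf\Phi_\Lambda .
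\end{equation}
If $\Lambda<\infty$, the formula for $b$ gives $\limsup b_n\le1$, which is equivalent to $\limsup a_n\le a_*$.

(i) Suppose $\Lambda>\Lambda_c$. Then $s_n\to0$, so $\mathcal G(u_n)\ge G_\gamma(s_n)\to0$. This contradicts (\ref{Gup}).

(ii) If $\Lambda=\infty$, then (\ref{G}) and (\ref{Gup}) directly give $s_n\to1$ and $J_n\to1$.

Let $\Lambda<\infty$. By (\ref{E}) and (\ref{up}), $1-b\tau^{-\gamma}J\le o(1)$. Hence $J_n\to1$, and $\liminf I_n\ge K$ by Lemma \ref{opt}. Dividing (\ref{E}) by $\tau^2$ we find
$$\tfrac N2\Lambda_ns_n^{-2}G_\gamma(s_n)+2I_n\le o(1).$$
It follows that $s_n\le2$, that $\Lambda>0$, and that each limit point $s$ of $s_n$ satisfies $s>0$ and $\Phi_\Lambda(s)\le0$. So $\Lambda\ge\Lambda_c$. By (\ref{G}) and (\ref{Gup}), $\Phi_\Lambda(s)\le\inf\Phi_\Lambda$, and thus $s=s_\Lambda$.

In both cases $\delta\tau^N=\Lambda_ns_n^N$ and $b\tau^{-\gamma}=\frac{q^*}qs_n^{-\gamma}\to1$. With (\ref{4K}) this gives the first two claims in (\ref{small}). The third follows on dividing (\ref{E}) by $\tau^{N+2}$.
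\end{proof}

\noindent\textbf{Proof of Theorem \ref{t1}.}
There is $T_0$ such that $\tau(u)\le T_0-1$ for all minimizers of $d_a(q^*)$ with $0\le a\le a_*$. Otherwise (\ref{E}) and (\ref{up}), with $b\le1$, would give a sequence with $J\to1$ and $I\to0$, contrary to Lemma \ref{opt}.

Let $u_n$ be diffuse and $q_n\nearrow q^*$. By (\ref{small}), $\tau_n$ is bounded. Lemmas \ref{rate}(i) and \ref{cpt} then give (iv). In particular $\limsup\tau_n\le T_0-1$, which proves (i) for $q_0$ close to $q^*$. We may also assume $\delta T_0^N<K$.

Put $P(u)=\int u^{q+2}=C_qJ\tau^{N+2-\gamma}$. This quantity is bounded on diffuse minimizers. On concentrated minimizers it tends to infinity as $q\nearrow q^*$, uniformly in $a$, by Lemma \ref{rate}(ii). If $u,u'$ are minimizers for $a<a'$, then adding $E_q^a(u)\le E_q^a(u')$ and $E_q^{a'}(u')\le E_q^{a'}(u)$ gives $P(u)\le P(u')$. So for $q$ close to $q^*$, if $u$ is concentrated then so is $u'$. Define
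$$a_c(q)=\inf\{a>0:\ d_a(q)\text{ has a concentrated minimizer}\}.$$
Fix $0<\Lambda'<\Lambda_c<\Lambda''$. By Lemma \ref{rate}, for $q$ close to $q^*$ all minimizers are diffuse when $\Lambda(a,q)=\Lambda'$, and all are concentrated when $\Lambda(a,q)=\Lambda''$. Since $\Lambda(\cdot,q)$ is increasing, $0<a_c(q)<\infty$ and $\Lambda(a_c(q),q)\to\Lambda_c$. By (\ref{Cq}),
$$\ln\frac{\Lambda(a,q)}\delta=\frac2\delta\ln\frac a{a_*}-\frac N{N+2}+\frac N{2N+2}-S+o(1).$$
This yields (\ref{ac}), and in particular $a_c(q)>a_*$.

It remains to treat $a=a_c(q)$. For fixed $q<q^*$ and bounded $a$, (\ref{E}) and (\ref{up}) bound $\tau$ on the minimizers. Letting $a\to a_c(q)$ from each side and using Lemma \ref{cpt}, we obtain one minimizer with $\tau\le T_0$ and another with $\delta\tau^N\ge K$.\qed

\section{The blow-up analysis: Proof of Theorem \ref{t2}.}\label{s3}
In this section we rewrite (\ref{EL}) as a penalized obstacle problem and derive uniform estimates from it. As in \cite{cj,lww}, let $f$ be the inverse of $g(s)=\int_0^s\sqrt{1+2r^2}\,dr$. Put $F=f^2$ and $\beta=F'/2$. Then
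$$f'=(1+2F)^{-1/2},\qquad\beta'=(1+2F)^{-2},\qquad\beta(\infty)=2^{-1/2}.$$
So $\beta$ is increasing and concave on $[0,\infty)$. For $t\ge0$, $1+2F(t)$ is comparable to $1+t$, and
\begin{equation}\label{f1}
\beta\le f\le t,\qquad F\le\sqrt2\,t\le F+\sqrt2f,\qquad t\beta\le F\le2t\beta\le F+C\ln(1+t).
\end{equation}
The last inequality follows from $(2t\beta-F)'=2t\beta'$.

Let $u_n$ be minimizers with $q_n\nearrow q^*$ and $\tau(u_n)\to\infty$; we allow $V\equiv0$. By Lemmas \ref{opt} and \ref{rate} we can choose $\tau=\tau_n$ and $y=y_n$ so that
\begin{equation}\label{adm}
\tau/\tau(u_n)\to1,\qquad\sigma:=\tau^{-N}u_n^2(y+\cdot/\tau)\to Q\ \text{ in }\mathcal D^{2,1}.
\end{equation}
For any such choice we define
$$\kappa=\tau^{-N},\qquad c=a\tau^{-\gamma},\qquad W=\tau^{-N-2}V(y+\cdot/\tau),$$
$$t=g(u_n(y+\cdot/\tau)),\qquad z=\kappa t,\qquad w=\sqrt\sigma.$$
Then $\sigma=\kappa F(t)$ and $|\nabla z|^2=\kappa|\nabla w|^2+\frac12|\nabla\sigma|^2$, so that
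\begin{equation}\label{Ez}
2\tau^{-N-2}E_q^a(u_n)=\int\Big(|\nabla z|^2+W\sigma-\frac cm\sigma^m\Big).
\end{equation}
From (\ref{small}) and (\ref{f1}),
\begin{equation}\label{par}
c\to a_*,\qquad\limsup\frac\kappa\delta\le\frac1{4K},\qquad\int W\sigma\to0,\qquad z\to\frac Q{\sqrt2}\ \text{ in }H^1.
\end{equation}
Varying $z$ by test functions, we obtain a multiplier $\omega$ such that
\begin{equation}\label{z}
\mathcal N(z,\omega):=-\Delta z+(\omega+W)\beta(z/\kappa)-c\Psi(z)=0,\qquad\Psi(z):=\big(\kappa F(z/\kappa)\big)^p\beta(z/\kappa).
\end{equation}
We write $O(\kappa^\infty)$ for a quantity that is $O(\kappa^j)$ for every $j$. We also fix $B=B_{R+2}$ and $\chi\in C_c^\infty(B_{R+3})$ with $0\le\chi\le1$ and $\chi=1$ on $B$.

\begin{lemma}\label{dec}
We have $\omega\to\frac1N$ and $z\le C$. There is $c_0>0$ such that, for each $\eta>0$ and all large $n$,
\begin{equation}\label{decay}
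t(x)\le\exp\big(-c_0\kappa^{-1/2}(|x|-R-\eta)\big)\quad\text{for }|x|\ge R+\eta.
\end{equation}
Moreover,
\begin{equation}\label{tail}
\int_{|x|>R+1}\big(|\nabla z|^2+(1+W)\sigma\big)=O(\kappa^\infty).
\end{equation}
\end{lemma}
\begin{proof}
We test (\ref{z}) with $z$. This is justified by truncation, since $\sigma/2\le z\beta(t)\le\sigma$. Along subsequences $z\beta(t)\to Q/2$ a.e. By (\ref{par}) and dominated convergence we obtain $1+\omega(1+o(1))=a_*C_*+o(1)$, so $\omega\to\frac1N$.

Hence $-\Delta z\le Cz^{p-1}z$, and $z^{p-1}$ is bounded in $L^N$ on unit balls because $N(p-1)\le2$. The local estimate for subsolutions \cite[Chapter 8]{gt} gives $z(x)\le C_r\|z\|_{L^2(B_r(x))}$. Thus $z\le C$, $z$ vanishes at infinity, and $z\in W^{2,r}_{\rm loc}$ for all finite $r$. Also $z\to0$ uniformly on $\{|x|\ge R+\eta/2\}$. On this set, for large $n$,
$$\Delta z\ge\Big(\frac1{2N}+W\Big)\beta(t).$$

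We now use the nondegeneracy argument for the obstacle problem \cite{ca}. Suppose $z(x_0)>\kappa$ with $|x_0|\ge R+\eta$. For large $n$, the function $z-\frac{\beta(1)}{8N^2}|x-x_0|^2$ is negative on $\partial B_{\eta/2}(x_0)$. So it has an interior maximum, near which $z>\kappa$. It is strictly subharmonic there, which is impossible.

Therefore $t\le1$ for $|x|\ge R+\eta$. By concavity of $\beta$, we have $\Delta t\ge c_0^2t/\kappa$ there, with $c_0^2=\beta(1)/(2N)$. The right side of (\ref{decay}) is a supersolution, so (\ref{decay}) follows by comparison. To get (\ref{tail}), test (\ref{z}) with $\psi^2z$, where $\psi=0$ on $B_{R+1/2}$ and $\psi=1$ outside $B_{R+1}$.
\end{proof}

\begin{lemma}\label{reg}
We have $\int Vu_n^2\to0$, and
\begin{equation}\label{loc}
\|W\|_{L^\infty(B_{R+6})}=o(\kappa),\qquad|\nabla z|^2\le Cz\ \text{ in }B_{R+4},\qquad\|z\|_{H^2(B_{R+4}\setminus B_{R+1})}=O(\kappa^\infty).
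\end{equation}
Furthermore, $z\to Q/\sqrt2$ uniformly, and $w\to\sqrt Q$ in $H^1\cap L^\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{dec}, replacing $w$ by $\bar w=\chi w/\|\chi w\|_{L^2}$ changes the terms of (\ref{Ez}) that do not contain $W$ by $O(\kappa^\infty)$. We may centre $\bar w$ at any point $y'$. Minimality of $u_n$ then gives
\begin{equation}\label{move}
\int Vu_n^2\le\int V(y'+x/\tau)\,\bar w^2dx+O(\kappa^\infty),\quad\text{uniformly in }y'\in\R^N.
\end{equation}
If $y'$ is a Lebesgue point of $V$, the upper limit of the right side is at most $CV(y')$. So $\int Vu_n^2\to0$. Under (\ref{V}) it follows that $y_n$ is bounded, and hence $W=O(\tau^{-N-2})$ on bounded sets. For $V\equiv0$ this is trivial.

Now $|\Delta z|\le C$ in $B_{R+6}$. Hence $z\to Q/\sqrt2$ in $C^1(\overline{B_{R+5}})$, and uniformly on $\R^N$ by (\ref{decay}). For $x\in B_{R+4}$ and $0<r\le1$, Harnack's inequality and the interior gradient estimate give $|\nabla z(x)|\le C(z(x)/r+r)$. Optimizing in $r$ yields the second claim in (\ref{loc}). The third follows from (\ref{z}), (\ref{decay}) and interior $H^2$ estimates.

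By (\ref{f1}), $w\to\sqrt Q$ uniformly. In $B_{R+4}$,
$$|\nabla w|^2=\frac{|\nabla z|^2}{\kappa(1+2F(t))}\le C\min\{1,t\}.$$
So $\nabla w$ is bounded there and converges a.e.\ to $\nabla\sqrt Q$. Together with (\ref{tail}), this gives convergence in $H^1$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t2}.}
Part (i) is contained in Lemma \ref{rate}. By (\ref{decay}), the barycentre exists and $\int x\sigma\to\int xQ=0$. So (\ref{adm}) remains true with $\tau=\tau(u_n)$ and $y$ equal to the barycentre. Part (ii) now follows from Lemma \ref{reg}.

Assume (\ref{V2}). Taking $y'=x_j+\bar y/\tau$ in (\ref{move}), with $(j,\bar y)\in\mathcal Z$, gives $\limsup\tau^\ell\int Vu_n^2\le U_{\min}$. Along a subsequence $y_n\to x_i$ for some $i$, and then
$$\tau^\ell\int Vu_n^2\ge(1-o(1))\,\tau^{\ell-\ell_i}\int_{B_R}h_i\big(x+\tau(y_n-x_i)\big)\sigma\,dx.$$
The last integral is bounded away from zero, and it tends to infinity if $\tau|y_n-x_i|$ does. Hence $\ell_i=\ell$, the sequence $\tau(y_n-x_i)$ is bounded, and each of its limit points $y$ satisfies $U_i(y)\le U_{\min}$. This proves (iii).\qed

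\section{The uniqueness of minimizers: Proof of Theorem \ref{t3}.}\label{s4}
We show that the normalized difference of two minimizers converges to an infinitesimal dilation and translation of $Q$. We then exclude first the dilation and next the translation. Put
$$Q_0=NQ+x\cdot\nabla Q,\qquad Q_j=\partial_jQ\quad(1\le j\le N),\qquad\mathcal L=-\Delta-a_*p^*Q^{p^*-1}.$$

\subsection{The linearized problem.}
The first lemma adapts the usual oscillation argument for the semilinear equation; see \cite{cgnt}.

\begin{lemma}\label{ker}
If $\phi\in H_0^1(B_R)$, $\int\phi=0$ and $\mathcal L\phi$ is constant in $B_R$, then $\phi\in\operatorname{span}\{Q_0,\dots,Q_N\}$.
\end{lemma}
\begin{proof}
The functions $Q_0,\dots,Q_N$ lie in $H_0^1(B_R)$ and have mean zero. By (\ref{Q}),
$$\mathcal L(x\cdot\nabla Q)=2a_*Q^{p^*}-\tfrac2N,\qquad\mathcal LQ_0=-\tfrac{N+2}N,\qquad\mathcal LQ_j=0\quad(j\ge1).$$
After subtracting a multiple of $Q_0$ we may assume $\mathcal L\phi=0$.

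Expand $\phi$ in spherical harmonics, or in even and odd parts if $N=1$. In degree one, $-Q'$ is a positive eigenfunction with eigenvalue $0$. So this eigenvalue is the lowest one and is simple, and in higher degrees $\mathcal L$ is positive. It remains to show that $\phi=0$ if $\phi$ is radial.

The functional $\int|\nabla\sigma|^2-C_*^{-1}\int\sigma^{m^*}$ is minimized by $Q$ among nonnegative functions of mass one. Its second variation shows that $\mathcal L\ge0$ on functions of mean zero in $C_c^\infty(B_R)$, and hence on those in $H_0^1(B_R)$. So the second radial eigenvalue is nonnegative.

By Sturm's theorem, a nonzero radial $\phi$ therefore changes sign at most once. As $\int\phi=0$, it does so at some radius $r_1$. Then $\int(Q^{p^*}-Q(r_1)^{p^*})\phi\ne0$. But testing $\mathcal L\phi=0$ with $x\cdot\nabla Q$ gives $\int Q^{p^*}\phi=0$, a contradiction.
\end{proof}

Let $(z,\omega)$ be as in Section \ref{s3}. We compare it with a sequence $(\hat z,\hat\omega)$ of approximate solutions, where $0\le\hat z\in H^1$. With the same $\kappa$, $c$ and $W$, put
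$$\hat t=\hat z/\kappa,\qquad\hat\sigma=\hat w^2=\kappa F(\hat t),\qquad\mathcal R=\mathcal N(\hat z,\hat\omega),\qquad\zeta=z-\hat z.$$
We call $(\hat z,\hat\omega)$ \emph{admissible} if $\hat z\to Q/\sqrt2$ uniformly, $\hat t$ satisfies (\ref{decay}), $|\nabla\hat z|^2\le C\hat z$ in $B$, $\int W\hat\sigma<\infty$ and $\mathcal R\in L^2$. Its distance $D$ from $(z,\omega)$ is defined by
\begin{equation}\label{D}
D^2=\|\zeta\|_{H^1}^2+\int(1+W)\big(\beta(t)-\beta(\hat t)\big)\zeta+|\omega-\hat\omega|^2.
\end{equation}
The middle term is nonnegative, and it is at most $\int(1+W)(\sigma+\hat\sigma)$. It is this term that controls the layer near $\partial B_R$.

\begin{lemma}\label{layer}
Let $(\hat z,\hat\omega)$ be admissible, and put $Y=|t-\hat t|/\sqrt{(1+t)(1+\hat t)}$. Then
\begin{equation}\label{Y}
\kappa\int Y^2\le CD^2,\qquad\frac{|t-\hat t|}{1+\hat t}\le Y+Y^2,
\end{equation}
and
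\begin{equation}\label{grad}
\|\nabla(\sigma-\hat\sigma)\|_{L^2(B)}+\sqrt\kappa\,\|\nabla(w-\hat w)\|_{L^2(B)}\le CD.
\end{equation}
\end{lemma}
\begin{proof}
Since $\beta'(t)$ is comparable to $(1+t)^{-2}$, the product $(\beta(t)-\beta(\hat t))\zeta$ is comparable to $\kappa Y^2$. With $A=(1+t)/(1+\hat t)$ we have $Y=|A^{1/2}-A^{-1/2}|$. Hence $|\ln A|\le Y$ and $|A-1|=A^{1/2}Y\le(1+Y)Y$. This proves (\ref{Y}).

Let $j$ be either $\beta$ or $f'$. Then $0\le j\le1$ and $|j'(t)|\le C(1+t)^{-3/2}$, so
$$|j(t)-j(\hat t)|\min\{t,\hat t\}^{1/2}\le C|\ln A|\le CY.$$
By the gradient bounds for $z$ and $\hat z$, we have in $B$
$$|j(t)\nabla z-j(\hat t)\nabla\hat z|\le|\nabla\zeta|+|j(t)-j(\hat t)|\min\{|\nabla z|,|\nabla\hat z|\}\le|\nabla\zeta|+C\sqrt\kappa\,Y.$$
Since $\nabla\sigma=2\beta(t)\nabla z$ and $\sqrt\kappa\,\nabla w=f'(t)\nabla z$, this gives (\ref{grad}).
\end{proof}

\begin{lemma}\label{lin}
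Let $(\hat z,\hat\omega)$ be admissible with $D>0$, and suppose that
\begin{equation}\label{hyp}
\int\mathcal R\zeta=o(D^2),\qquad\int\mathcal R\psi=o(D)\ \text{ for each }\psi\in C_c^\infty(B_R),\qquad\int\hat\sigma=1+o(D).
\end{equation}
Then there is $\phi\ne0$ in $\operatorname{span}\{Q_0,\dots,Q_N\}$ such that, along a subsequence,
$$\sqrt2\,\zeta/D\to\phi\ \text{ in }L^2,\qquad(\sigma-\hat\sigma)/D\to\phi\ \text{ in }L^1\big((1+|x|)dx\big).$$
\end{lemma}
\begin{proof}
The difference satisfies
\begin{equation}\label{diff}
-\Delta\zeta+(\omega+W)\big(\beta(t)-\beta(\hat t)\big)+(\omega-\hat\omega)\beta(\hat t)-c\big(\Psi(z)-\Psi(\hat z)\big)=-\mathcal R.
\end{equation}
The derivative $\Psi'=(\kappa F)^{p-1}(2p\beta^2+F\beta')$ is uniformly bounded for bounded $z$, and $\beta(\hat t)$ is bounded in $L^2$. Testing (\ref{diff}) with $\zeta$ therefore gives
\begin{equation}\label{nontriv}
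D^2\le C\big(\|\zeta\|_{L^2}^2+|\omega-\hat\omega|^2\big).
\end{equation}
Along a subsequence, $\sqrt2\,\zeta/D\rightharpoonup\phi$ in $H^1$ and $(\omega-\hat\omega)/D\to\omega'$.

For $|x|\ge R+\eta$ we have $t,\hat t\le1$, and so
\begin{equation}\label{out}
\zeta^2\le C\kappa\big(\beta(t)-\beta(\hat t)\big)\zeta.
\end{equation}
Hence the convergence is strong in $L^2$ and $\phi\in H_0^1(B_R)$. By (\ref{nontriv}), $(\phi,\omega')\ne(0,0)$.

Next, $\sigma-\hat\sigma=2\bar\beta\zeta$ with $\bar\beta$ between $\beta(t)$ and $\beta(\hat t)$. By (\ref{decay}), $(1+|x|)(\bar\beta-2^{-1/2}1_{B_R})\to0$ in $L^2$. This gives the second convergence in the statement, and $\int\phi=0$.

On compact subsets of $B_R$ we have $t,\hat t\ge1/(C\kappa)$. There $|\beta(t)-\beta(\hat t)|\le C\kappa|\zeta|$, and the values of $\Psi'$ between $z$ and $\hat z$ converge uniformly to $p^*Q^{p^*-1}$. So (\ref{diff}) gives $\mathcal L\phi=-\omega'$ in $B_R$. In particular $\phi\ne0$, and Lemma \ref{ker} applies.
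\end{proof}

\subsection{The difference of two minimizers.}\label{s42}
In this subsection $u_{1,n}\ne u_{2,n}$ are minimizers for the same $(a_n,q_n)$, with $q_n\nearrow q^*$ and $\tau(u_{i,n})\to\infty$. We assume that their barycentres satisfy
\begin{equation}\label{close}
\tau(u_{1,n})\,|y_{1,n}-y_{2,n}|\to0.
\end{equation}
By Lemma \ref{rate}, $\tau(u_{2,n})/\tau(u_{1,n})\to1$. So both sequences satisfy (\ref{adm}) with $\tau=\tau(u_{1,n})$ and $y=y_{1,n}$. We obtain two solutions $(z_i,\omega_i)$ of (\ref{z}) with the same $\kappa$, $c$ and $W$.

Let $\theta>0$ be their distance (\ref{D}). By (\ref{par}) and Lemma \ref{dec}, $\theta\to0$. Lemma \ref{lin} applies with $\mathcal R=0$. Along a subsequence, in the senses stated there,
\begin{equation}\label{phi}
\frac{\sqrt2\,(z_1-z_2)}\theta\to\phi,\qquad\frac{\sigma_1-\sigma_2}\theta\to\phi,\qquad\phi=\alpha Q_0+\mathbf e\cdot\nabla Q\ne0,
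\end{equation}
with $\alpha\in\R$ and $\mathbf e\in\R^N$.

Estimate (\ref{grad}) bounds the left side of the next identity only by $C\sqrt\kappa\,\theta$. Near the transition curve $\kappa$ is comparable to $\delta$, and this is not enough.

\begin{lemma}\label{mod}
$\displaystyle\kappa\int_B\big(|\nabla w_1|^2-|\nabla w_2|^2\big)=2K\alpha\kappa\theta+o(\delta\theta)$.
\end{lemma}
\begin{proof}
\emph{Step 1: a modified copy of $z_2$.} Choose $\psi_0,\dots,\psi_N\in C_c^\infty(B_R)$ such that $(\int Q_j\psi_k)_{j,k}$ is the identity matrix. Put $\tilde z(x)=\lambda^Nz_2(\lambda x+\xi)$. The maps
$$(\lambda,\xi)\mapsto\Big(\sqrt2\int\tilde z\,\psi_k\Big)_k=\Big(\sqrt2\int z_2(x)\,\psi_k\Big(\frac{x-\xi}\lambda\Big)dx\Big)_k$$
are bounded in $C^2$ near $(1,0)$, and their differentials at $(1,0)$ tend to the identity. By (\ref{phi}) and the inverse function theorem, we can choose $\lambda,\xi$ with
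\begin{equation}\label{orth}
\int(z_1-\tilde z)\psi_k=0\quad(0\le k\le N),\qquad\lambda=1+\alpha\theta+o(\theta),\qquad\xi=O(\theta).
\end{equation}
Set
$$\hat z=z_2+\chi(\tilde z-z_2),\qquad\hat\omega=\lambda^{N+2}\omega_2.$$
This pair is admissible, by Lemmas \ref{dec} and \ref{reg}. Let $\zeta=z_1-\hat z$, and let $D$ be the distance of $(\hat z,\hat\omega)$ from $(z_1,\omega_1)$. We claim that
\begin{equation}\label{claim}
D=o(\sqrt\delta\,\theta).
\end{equation}

\emph{Step 2: the error terms.} Put $\tilde t(x)=t_2(\lambda x+\xi)$ and $\tilde W(x)=\lambda^{N+2}W(\lambda x+\xi)$. Then
$$-\Delta\tilde z+(\hat\omega+\tilde W)\beta(\tilde t)=\lambda^{N+2}c\,\Psi(\kappa\tilde t).$$
Hence $\mathcal R=\mathcal R_0+\chi(\mathcal R_1+\mathcal R_2+\mathcal R_3)$, where
\begin{align*}
\mathcal R_0&=\mathcal N(\hat z,\hat\omega)-\chi\mathcal N(\tilde z,\hat\omega)-(1-\chi)\mathcal N(z_2,\omega_2),\\
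\mathcal R_1&=(\hat\omega+W)\big(\beta(\lambda^N\tilde t)-\beta(\tilde t)\big),\\
\mathcal R_2&=(W-\tilde W)\beta(\tilde t),\\
\mathcal R_3&=c\big(\lambda^{N+2}\Psi(\kappa\tilde t)-\Psi(\lambda^N\kappa\tilde t)\big).
\end{align*}
We estimate these terms in turn, using $\kappa\le C\delta$.

The term $\mathcal R_0$ vanishes in $B$. By (\ref{loc}),
\begin{equation}\label{ann}
\|\tilde z-z_2\|_{H^1(B_{R+3}\setminus B)}=O(\kappa^\infty)\theta.
\end{equation}
Outside $B$ we have $|\mathcal R_0|\le C\big(|\nabla(\tilde z-z_2)|+\kappa^{-1}|\tilde z-z_2|\big)1_{B_{R+3}}+C\theta\beta(t_2)$. So $\|\mathcal R_0\|_{L^2}=O(\kappa^\infty)\theta$.

In $B_{R+3}$ we have $|\mathcal R_1|\le C\theta\,\tilde t/(1+\tilde t)^2$. Fix a small $\eta>0$ and let $A_\eta=\{R-\eta<|x|<R+\eta\}$. Off $A_\eta$, either $\tilde t\ge1/(C_\eta\kappa)$ or $\tilde t=O(\kappa^\infty)$, so $|\chi\mathcal R_1|\le C_\eta\kappa\theta$. On $A_\eta$ we have $\hat t=\lambda^N\tilde t$, and (\ref{Y}) gives $|\mathcal R_1\zeta|\le C\theta\kappa(Y+Y^2)$. Thus
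$$\int|\chi\mathcal R_1\zeta|\le C_\eta\kappa\theta D+C\sqrt{\eta\kappa}\,\theta D+C\theta D^2.$$
Since $\eta$ is arbitrary and $C$ does not depend on it, the left side is $o(\sqrt\delta\,\theta)D+o(D^2)$.

For $\mathcal R_2$, let $\psi\in H^1$ and $\Gamma=\chi\beta(\tilde t)\psi$. By (\ref{loc}), $|\nabla\beta(\tilde t)|\le C\kappa^{-1/2}$ in $B_{R+3}$. Hence $\|\Gamma\|_{W^{1,1}}\le C\kappa^{-1/2}\|\psi\|_{H^1}$. A change of variables gives
$$\Big|\int\chi\mathcal R_2\psi\Big|=\Big|\int W(x)\Big(\Gamma(x)-\lambda^2\Gamma\Big(\frac{x-\xi}\lambda\Big)\Big)dx\Big|\le o(\kappa)\,\theta\,\|\Gamma\|_{W^{1,1}}=o(\sqrt\delta\,\theta)\|\psi\|_{H^1}.$$

For $\mathcal R_3$, write $\Sigma(z)=\kappa F(z/\kappa)$. For bounded $z\ge0$, (\ref{f1}) gives
\begin{equation}\label{hom}
|z\Sigma'(z)-\Sigma(z)|+|z\Psi'(z)-p\Psi(z)|\le C\kappa|\ln\kappa|.
\end{equation}
So $\Psi(\lambda^Nz)=\lambda^{Np}\Psi(z)+O(\kappa|\ln\kappa|\theta)$. Since $N+2-Np=\gamma$, we get $|\mathcal R_3|\le C\delta|\ln\delta|\theta$.

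Finally we estimate the mass. By (\ref{hom}), $\hat\sigma=\lambda^N\sigma_2(\lambda x+\xi)+O(\kappa|\ln\kappa|\theta)$ in $B$. The balls $B$ and $\lambda B+\xi$ differ by a set of measure $O(\theta)$, on which $t_2=O(\kappa^\infty)$. With (\ref{ann}) this gives $\int\hat\sigma=1+O(\delta|\ln\delta|\theta)$.

\emph{Step 3: proof of (\ref{claim}).} If (\ref{claim}) fails, then $\sqrt\delta\,\theta\le CD$ along a subsequence. Step 2 then gives (\ref{hyp}). By Lemma \ref{lin}, $\sqrt2\,\zeta/D$ converges to a nonzero combination of $Q_0,\dots,Q_N$. By (\ref{orth}) this limit is orthogonal to every $\psi_k$, which is impossible.

\emph{Step 4: conclusion.} Both $\nabla w_1$ and $\nabla\hat w$ are bounded in $B$. So (\ref{grad}) and (\ref{claim}) give
$$\kappa\Big|\int_B\big(|\nabla w_1|^2-|\nabla\hat w|^2\big)\Big|\le C\sqrt\kappa\,D=o(\delta\theta).$$
In $B$ we have $\hat w=\sqrt\kappa f(\lambda^N\tilde t)$, and therefore
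$$\int_B|\nabla\hat w|^2=\lambda^{N+2}\int_{\lambda B+\xi}\frac{1+2F(t_2)}{1+2F(\lambda^Nt_2)}\,|\nabla w_2|^2.$$
The function $t\frac d{dt}\ln(1+2F)=4t\beta/(1+2F)$ is bounded and tends to $1$ as $t\to\infty$. So the quotient equals $1-N(\lambda-1)k_n(x)$, where $k_n$ is uniformly bounded and $k_n\to1$ in $B_R$. Moreover, $|\nabla w_2|^2\to|\nabla\sqrt Q|^2$ in $L^1$, and replacing $\lambda B+\xi$ by $B$ costs $O(\kappa^\infty)\theta$. Hence
$$\int_B|\nabla\hat w|^2=\int_B|\nabla w_2|^2+2K\alpha\theta+o(\theta),$$
and the lemma follows.
\end{proof}

\begin{lemma}\label{poh}
In (\ref{phi}) we have $\alpha=0$, and hence $\mathbf e\ne0$. Moreover,
\begin{equation}\label{trans}
\int_BW\,\nabla(\sigma_1-\sigma_2)=O(\kappa^\infty)\theta.
\end{equation}
\end{lemma}
\begin{proof}
We write $[\,\cdot\,]$ for the value of an expression at $z_1$ minus its value at $z_2$. Test (\ref{z}) with $\chi\partial_jz$ and with $\chi(N\sigma/\beta(t)+2x\cdot\nabla z)$. Here $\sigma/\beta(t)=\kappa f\sqrt{1+2F}$ is a smooth function of $z$ with derivative $2-(1+2F)^{-1}$, so
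$$\nabla z\cdot\nabla\big(\sigma/\beta(t)\big)=2|\nabla z|^2-\kappa|\nabla w|^2.$$
Integrate by parts in the terms without $W$, and subtract the identities for $z_1$ and $z_2$.

On $B_{R+3}\setminus B$ the resulting integrands are functions of $(x,z,\nabla z,\omega)$ that vanish to second order at $(z,\nabla z)=0$. Their derivatives in $(z,\nabla z,\omega)$ are $O(\kappa^{-2}(z+|\nabla z|))$, which is $O(\kappa^\infty)$ by (\ref{decay}) and (\ref{loc}). So this region contributes $O(\kappa^\infty)\theta$. In $B$ the terms containing $\omega$ cancel. We obtain (\ref{trans}) and
\begin{equation}\label{vir}
\Big[\int_B\Big((N+2)|\nabla z|^2-N\kappa|\nabla w|^2-\frac{cNp}m\sigma^m+W(N\sigma+x\cdot\nabla\sigma)\Big)\Big]=O(\kappa^\infty)\theta.
\end{equation}

Next we use that the two minimizers have the same energy. Since $\kappa\beta(t_i)^2\le\sigma_i$, we have $|\sigma_1-\sigma_2|\le2(\sigma_1+\sigma_2)^{1/2}\kappa^{-1/2}|z_1-z_2|$. By (\ref{tail}), (\ref{out}) and the Cauchy--Schwarz inequality,
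$$\int_{\R^N\setminus B}\Big(\big||\nabla z_1|^2-|\nabla z_2|^2\big|+(1+W)|\sigma_1-\sigma_2|\Big)=O(\kappa^\infty)\theta.$$
So (\ref{Ez}) gives
\begin{equation}\label{eq}
\Big[\int_B\Big(|\nabla z|^2+W\sigma-\frac cm\sigma^m\Big)\Big]=O(\kappa^\infty)\theta.
\end{equation}
Subtract $N+2$ times (\ref{eq}) from (\ref{vir}). The terms with $W$ are $o(\kappa\theta)$, by (\ref{loc}) and (\ref{grad}). Hence
$$\frac{c\gamma}m\Big[\int_B\sigma^m\Big]-N\kappa\Big[\int_B|\nabla w|^2\Big]=o(\delta\theta).$$
By (\ref{phi}), $\theta^{-1}[\int_B\sigma^m]\to m^*\int Q^{p^*}\phi=(N+2)C_*\alpha$. Also $cC_*/m\to\frac12$. Inserting Lemma \ref{mod} and dividing by $\delta\theta$, we find
$$\Big(\frac{N(N+2)}4-2NK\frac\kappa\delta\Big)\alpha\to0.$$
By (\ref{par}), the lower limit of the factor in parentheses is at least $N^2/4$. Therefore $\alpha=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}.}
In each part we argue by contradiction, along a sequence $q_n\nearrow q^*$ with arbitrary $a_n$.

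(i) Two distinct concentrated minimizers with the same barycentre satisfy (\ref{close}) and $\int x(\sigma_1-\sigma_2)=0$. By (\ref{phi}) and Lemma \ref{poh},
$$0=\int x\,(\mathbf e\cdot\nabla Q)\,dx=-\mathbf e,$$
although $\mathbf e\neq0$.

Now let $V$ be radial and strictly increasing. Symmetric decreasing rearrangement increases neither gradient term of $E_q^a$. It strictly decreases $\int Vu^2$ unless it leaves $u$ unchanged \cite{ll}. So every minimizer is radial and nonincreasing. For $a>a_c(q)$ all minimizers are therefore concentrated with barycentre $0$.

(ii) The functions $U_i$ are coercive and of class $C^2$, so $\mathcal Z$ is finite. Suppose there are more than $\#\mathcal Z$ concentrated minimizers. By Theorem \ref{t2}(iii), along a subsequence two of them have the same limit pair $(i,y)\in\mathcal Z$. They satisfy (\ref{close}).

By (\ref{V2}), $\tau^{N+2+\ell}W\to h_i(\cdot+y)$ uniformly in $B$. By (\ref{grad}), (\ref{phi}) and Lemma \ref{poh}, $\nabla(\sigma_1-\sigma_2)/\theta\rightharpoonup(D^2Q)\mathbf e$ in $L^2(B)$. So (\ref{trans}) gives
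$$D^2U_i(y)\,\mathbf e=\int h_i(x+y)\,D^2Q(x)\,\mathbf e\,dx=0.$$
This contradicts $\mathbf e\ne0$.

(iii) Let $V\equiv0$. Section \ref{s3} and Subsection \ref{s42} cover this case, and two minimizers can be translated to have the same barycentre. So the proof of (i) applies once we know that $\tau(u_n)\to\infty$ for every sequence of minimizers.

Suppose $\tau_n$ is bounded. Then $\limsup b_n\le1$ by Lemma \ref{rate}. Letting $\tau\to0$ in (\ref{E}) shows that $d_a(q)\le0$, so a minimizer satisfies
\begin{equation}\label{free}
2I\le bJ\tau^{N-\gamma}-\tau^N\le o(1).
\end{equation}
In particular $I\to0$, and so $\limsup bJ<1$ by Lemma \ref{opt}. Inequality (\ref{free}) also gives $\tau^\gamma\le bJ$, and then $2I\le(bJ)^{N/\gamma}$.

On the other hand, $\int\sigma^{1+2/N}\le CI(\sigma)$ on $\mathcal S$, by the usual Gagliardo--Nirenberg inequality for $\sqrt\sigma$. Interpolation with $L^{r_0}$ gives $J\le CI^{\nu}$ for a fixed $\nu>0$. Hence $1\le C(bJ)^{\nu N/\gamma-1}\to0$, which is absurd.\qed

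\section{Case of $a<a_*$: Proof of Proposition \ref{p1}.}\label{s5}
We construct a trap for which the width of the minimizers has a second jump. Let
$$V_0(x)=A\min\{|x|^2,1\}+\nu|x|^2,\qquad V(x)=L^2V_0(Lx),$$
with positive constants to be chosen. All minimizers are radial and nonincreasing, so no translation is needed when Lemma \ref{opt} is applied to them.

Write $\sigma^r=r^N\sigma(r\,\cdot)$ and $\varphi(r)=Kr^2+\int V_0Q^r$. Then
$$\varphi(r)=A+\varphi_0(r)+\nu r^{-2}\int|x|^2Q,\qquad\varphi_0(r)=Kr^2-A\int(1-|x|^2)_+Q^r=Kr^2+O(r^N).$$
Choose $A$ with $\varphi_0(1)<0$. Since $N\ge3$, there are $0<r_1<r_2$ such that $\varphi_0>0$ on $(0,r_2]$ and $\varphi_0(r_1)<\varphi_0(r_2)$. For small $\nu$ we then have
\begin{equation}\label{vp}
\varphi(r_1)<\varphi(r_2),\qquad\varphi(1)<A<\varphi(r)\quad\text{for }0<r\le r_2.
\end{equation}

First let $q=q^*$ and $b=a/a_*\in[0,1]$. Minimizers exist by \cite[Theorem 1.1]{zz}, and by the direct method if $a=0$. For $u\in M$ put $r=\tau(u)/L$. By (\ref{E}),
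$$2L^{-2}E_{q^*}^a(u)=\tfrac12L^Nr^{N+2}(1-bJ)+r^2I+\int V_0\sigma^r.$$
Compare a minimizer with the function given by $\sigma=Q$ and $r=r_1$. Since $1-b\le1-bJ$, we get
\begin{equation}\label{cmp}
\tfrac12L^N\big(r^{N+2}-r_1^{N+2}\big)(1-bJ)+r^2I+\int V_0\sigma^r\le\varphi(r_1).
\end{equation}
For large $L$ the minimizers have the following three properties.
\begin{itemize}
\item[(a)] \emph{If $a=0$, then $r<r_2$.} This is immediate from (\ref{cmp}).
\item[(b)] \emph{If $0\le a\le a_*$, then $r\ne r_2$.} Otherwise (\ref{cmp}) gives $J\to1$ along a sequence $L\to\infty$. Lemma \ref{opt} and Fatou's lemma then give $\varphi(r_2)\le\varphi(r_1)$, contrary to (\ref{vp}).
\item[(c)] \emph{If $a=a_*$, then $r>r_2$.} Comparison with $\sigma=Q$ and $r=1$ gives $2L^{-2}E_{q^*}^a(u)\le\varphi(1)$. Thus $\int|x|^2\sigma^r$ is bounded. Since $\int(\sigma^r)^2\le Cr^N$, the number $r$ stays away from $0$, and so $J\to1$ as $L\to\infty$. Any limit point $\bar r\le r_2$ of $r$ would satisfy $\varphi(\bar r)\le\varphi(1)$, contrary to (\ref{vp}).
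\end{itemize}
Fix such an $L$. By Theorem \ref{t1} and Lemma \ref{cpt}, properties (a)--(c) remain true for $q<q^*$ close to $q^*$.

Fix such a $q$, or $q=q^*$. Consider the set of $a\in[0,a_*]$ having a minimizer with $r<r_2$, and the set of those having a minimizer with $r>r_2$. By (b) and Lemma \ref{cpt}, these sets are closed and cover $[0,a_*]$. By (a) and (c), the point $0$ lies only in the first and $a_*$ only in the second. Since $[0,a_*]$ is connected, they meet at some $a\in(0,a_*)$.\qed

\end{document}
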